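\documentclass[aps,10pt,prd,a4paper,onecolumn,notitlepage,nofootinbib]{revtex4-1}
\usepackage{amsmath,amssymb}

\begin{document}

\title{General-relativistic rotation laws: exact solutions with any constant linear velocity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Relativistic rotation with a constant linear velocity has been studied by post-Newtonian and numerical methods. We treat it exactly. For every sound speed below $c$ and every $0<v<c$ we prove the existence of a self-gravitating, self-similar fluid configuration with a regular axis, in which the linear velocity $\sqrt{\Omega\ell}$ equals $v$ everywhere. The proper velocity is constant along each ray, and at the equator it is below $0.682c$. For $v\ge 3c/4$ there is an ergoregion, which closes onto the axis as $v\to c$. We also prove that no rotation law makes the proper velocity constant throughout a polytropic torus.
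\end{abstract}

\maketitle

\section{Introduction}

A stationary, differentially rotating barotrope is specified by a relation $j=j(\Omega)$ between its angular momentum per unit mass and its angular velocity. Mach and Malec \cite{MM} found relativistic laws that reduce to the Newtonian curves $\Omega=w/r^{2/(1-\delta)}$, $\delta\neq-1$. Knopik, Mach and Malec \cite{KMM} added the case $\delta=-1$ of constant linear velocity. In the units $G=c=1$, used throughout, their law is
\begin{equation}
j(\Omega)=\frac{w^2\,\Omega^{-1}}{1+w^2-4w^2\ln\Omega+4\hat c_0},
\label{KMM}
\end{equation}
where $\hat c_0$ is a constant. They showed that it is consistent at the first post-Newtonian (1PN) order. The velocity is constant only in the Newtonian limit, and the existence of solutions is assumed. The later extension to spinning black holes \cite{KM} again excludes $\delta=-1$. Other families of laws, designed for numerical work, are given in \cite{GYE,Uryu}.

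The Newtonian problem has exact self-similar solutions, the isothermal toroids of Toomre \cite{Toomre} and of Hayashi, Narita and Miyama \cite{HNM}. Relativistic self-similar disks were computed by Lynden-Bell and Pineault \cite{LBP} and by Cai and Shu \cite{CS1}. Mars and Senovilla \cite{MS} reduced the local problem for homothetic fluids to ordinary differential equations. The work closest to ours is that of Cai and Shu \cite{CS2}. They integrated the equations for relativistic isothermal toroids numerically, and saw the sequences end with a conical ergoregion closing onto the axis. We know of no proof that these solutions exist. Existence theorems for rotating stars, such as \cite{Heilig,Makino}, perturb Newtonian solutions.

Our aim is to pass from 1PN consistency to exact solutions with an exactly constant velocity. This requires the scale-invariant law $j\propto1/\Omega$, which shares its Newtonian limit with (\ref{KMM}). We prove existence for all subluminal rotation and sound speeds, with no smallness assumption, and we prove the closing of the ergoregion. The self-similar ansatz is that of \cite{LBP,CS2}. The new tool is the monotonicity formula (\ref{key}).

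\section{Hydrodynamical equations}

We write the stationary, axially symmetric metric as
\begin{equation}
ds^2=-e^{2\nu}dt^2+e^{2\psi}(d\phi-\omega\,dt)^2+e^{2\mu}(dx^2+d\theta^2).
\end{equation}
The fluid has energy density $\epsilon$, pressure $p$ and 4-velocity $u=u^t(\partial_t+\Omega\partial_\phi)$. Define
\begin{gather*}
\chi=\psi-\nu,\qquad W=e^{\nu+\psi},\qquad \sigma=\omega e^\chi,\qquad V=(\Omega-\omega)e^\chi,\qquad \Gamma=\frac{1+V^2}{1-V^2},\\
P=8\pi p\,e^{2\mu},\qquad E=8\pi(\epsilon+p)e^{2\mu},\qquad M=\frac{EV}{1-V^2}.
\end{gather*}
Thus $V$ is the proper velocity, measured by observers with zero angular momentum, and the ergoregion is the set $|\sigma|>1$.

Let $\nabla$ be the flat gradient in $(x,\theta)$. The Einstein equations \cite{BI,KEH} consist of
\begin{subequations}
\label{Einstein}
\begin{align}
W^{-1}\nabla\cdot(W\nabla\nu)&=\tfrac12e^{2\chi}|\nabla\omega|^2+P+\tfrac12E\Gamma,\\
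W^{-1}\nabla\cdot(We^{2\chi}\nabla\omega)&=-2e^\chi M,\\
\nabla^2W&=2PW,\\
\nabla^2\mu&=\nabla\nu\cdot\nabla\psi+\tfrac14e^{2\chi}|\nabla\omega|^2-\tfrac12E,
\end{align}
\end{subequations}
and of the vanishing of the trace-free part of
\begin{equation}
W^{-1}W_{;ab}-2\nu_{,(a}\psi_{,b)}-\tfrac12e^{2\chi}\omega_{,a}\omega_{,b}.
\label{TF}
\end{equation}
The semicolon refers to the metric $e^{2\mu}(dx^2+d\theta^2)$. The Euler equation is
\begin{equation}
\frac{\nabla p}{\epsilon+p}=-\frac{\nabla\nu-V^2\nabla\psi+Ve^\chi\nabla\omega}{1-V^2}.
\label{Euler}
\end{equation}
If $j=u^tu_\phi=e^\chi V/(1-V^2)$ is a function of $\Omega$, it integrates to the Bernoulli equation
\begin{equation}
\int\frac{dp}{\epsilon+p}+\nu+\tfrac12\ln(1-V^2)+\int j\,d\Omega=\mathrm{const}.
\label{Bernoulli}
\end{equation}

\section{Rotation law}

We must first decide which velocity is to be constant. The obvious candidate, $V$, is excluded for polytropic tori by the following local statement.

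\medskip\noindent\textbf{Proposition.} \emph{Let a barotropic body obey a $C^2$ law $j(\Omega)$. Let $\Sigma$ be a $C^1$ arc of the meridional section of its surface, away from the axis, on which $\epsilon+p$ vanishes and the circumferential radius $e^\psi$ is not constant. Suppose the metric is $C^2$ up to $\Sigma$. Then $V$ is not a nonzero constant near $\Sigma$.}
\medskip

Assume that it is. Then $e^\chi=(1-V^2)j(\Omega)/V$ and $\omega=\Omega-Ve^{-\chi}$ are functions of $\Omega$. Let a dot denote $d/d\Omega$, and put $f=\dot\chi$ and $g=e^\chi\dot\omega$, so that $g-Vf=e^\chi\neq0$. With $L=W^{-1}\nabla\cdot(W\nabla)$, Eqs.~(\ref{Einstein}a--c) give
\[
fL\Omega+(\dot f+g^2)|\nabla\Omega|^2=-E\Gamma,\qquad
gL\Omega+(\dot g+fg)|\nabla\Omega|^2=-2M .
\]
Eliminating $L\Omega$, we obtain
\begin{equation}
\left[f\dot g-g\dot f+g(f^2-g^2)\right]|\nabla\Omega|^2=E\Gamma\,(g-kf),\qquad k=\frac{2V}{1+V^2}.
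\end{equation}
If $\Omega$ were constant on $\Sigma$, so would be $\chi$, then $\nu$ by (\ref{Bernoulli}), and hence $\psi$. So $\Omega$ has a nonzero tangential derivative on a subarc. Since $E=0$ there, the square bracket vanishes on an open interval of values of $\Omega$. These values are also taken inside the body, where $E>0$, so $g=kf$ on the interval. The bracket then equals $k(1-k^2)f^3$, with $0<|k|<1$. Hence $f=g=0$, a contradiction.

We therefore use the linear velocity $v$ defined by
\[
v^2=\Omega\ell,\qquad \ell=-u_\phi/u_t .
\]
It is $\Omega$ times the radius of gyration $\sqrt{\ell/\Omega}$ (compare \cite{AMS}), and it equals $|V|$ wherever $\omega=0$. From $\Omega=e^{-\chi}(V+\sigma)$ and $\ell=e^\chi V/(1+\sigma V)$ one finds two equivalent relations,
\begin{equation}
j=\frac{v^2}{(1-v^2)\,\Omega},\qquad V^2+(1-v^2)\sigma V=v^2 .
\label{law}
\end{equation}
Thus $v$ is constant precisely when $j\propto1/\Omega$. For test fluids this law belongs to the family of Chakrabarti \cite{Chak}. The law (\ref{KMM}) gives instead
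\[
v^2=\frac{w^2}{1+2w^2-4w^2\ln\Omega+4\hat c_0},
\]
which varies logarithmically at the 1PN order.

\section{Constant linear velocity}

Let $p=K\epsilon$ with $0<K<1$, and let $0<v<1$. Define
\begin{equation}
n_0=\frac{2K}{1+K},\qquad n=n_0+(1-n_0)v^2,\qquad m=1-n=(1-n_0)(1-v^2).
\end{equation}
We seek solutions of the form
\begin{equation}
e^\nu=e^{nx}N(\theta),\quad e^\psi=e^xR(\theta),\quad \mu=x+\hat\mu(\theta),\quad \omega=e^{-mx}\hat\omega(\theta),\quad \epsilon=e^{-2x}\hat\epsilon(\theta),
\label{ansatz}
\end{equation}
with $V=V(\theta)>0$. Here $e^x$ is a radial coordinate and $\theta$ is a latitude. The equator is at $\theta=0$ and the axis is at $\theta=\pm\theta_*$. We write $\tau=\theta_*-|\theta|$, and mark equatorial values by the subscript $e$.

\medskip\noindent\textbf{Theorem.} \emph{For every $K\in(0,1)$ and $v\in(0,1)$ the Einstein--Euler equations have an equatorially symmetric solution (\ref{ansatz}) on $\mathbb R\times(\mathbb R^3\setminus\{0\})$ with $\Omega\ell\equiv v^2$. The metric is analytic off the axis and $C^2$ across it. The density is positive off the axis. As $\tau\to0$,
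\[
V\to v,\qquad \hat\epsilon\sim\mathrm{const}\cdot\tau^\alpha,\qquad \alpha=\frac{(1+K)v^2}{K(1-v^2)} .
\]
Moreover, all equatorially symmetric solutions (\ref{ansatz}) with $\epsilon>0$ off a regular axis have the following properties.}

\emph{(a) $V_e^2<\sqrt{(1+v^2)(1+5v^2)}-1-2v^2<2\sqrt3-3$. In particular $V_e<0.682$.}

\emph{(b) If $v\ge3/4$, the ergoregion contains the equatorial plane and all points with $\tau>C(1-v^2)$. The constant $C$ is independent of $K$ and $v$, and $\pi/4\le\theta_*\le\pi/2$.}

\emph{(c) If $K,v\to0$ with $v^2=2(\beta-1)K$ and $\beta>1$ fixed, then, locally uniformly in $|\theta|<\pi/2$,
\[
\frac{\Omega e^\chi}{v}\to1,\qquad \frac{P}{n^2}\to\frac{1}{\cos^2\theta\,\cosh^2\beta\eta},\qquad \tanh\eta=\sin\theta .
\]}

The limit in (c) is the Newtonian toroid of \cite{Toomre,HNM}. Existence is proved in this section, and (a)--(c) in the next one.

\subsection{Ordinary differential equations}

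From now on $W=NR$, and a prime denotes $d/d\theta$. We normalize $N(0)=R(0)=1$ and introduce
\[
a=N'/N,\qquad H=-W'/W,\qquad y=a+\hat\mu',\qquad q=m\sigma=m\hat\omega R/N,\qquad s=\hat\omega'R/N .
\]
Note that $E=2P/n_0$. The $x$ component of (\ref{Euler}) reads
\begin{equation}
(1-n_0)V^2+qV=n-n_0,
\label{Vq}
\end{equation}
which is exactly (\ref{law}). Its positive root $V(q)$ is analytic and decreasing, with $V(0)=v$, and $V<1$ for $q>-m$. Equations (\ref{Einstein}), the definition of $q$ and the $\theta$ component of (\ref{Euler}) become
\begin{subequations}
\label{ode}
\begin{align}
a'&=Ha-n(1+n)+\tfrac12(q^2+s^2)+P+\tfrac12E\Gamma,\label{a}\\
H'&=H^2+(1+n)^2-2P,\label{H}\\
y'&=-n^2-a^2+\tfrac34(q^2+s^2)+P+VM,\\
s'&=2(H+a)s+2q-2M,\label{s}\\
q'&=-(H+2a)q+ms,\label{q}\\
P'&=2(y-a)P-E\Gamma a-VMH-Ms.\label{P}
\end{align}
\end{subequations}
The condition on (\ref{TF}) gives the constraints $\mathcal C_1=\mathcal C_2=0$, where
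\begin{equation}
\mathcal C_1=(1+n)y-2na-\tfrac12qs,\qquad
\mathcal C_2=n^2-a^2-Hy+\tfrac14(s^2-q^2)-P .
\end{equation}
Differentiating and using (\ref{Vq}) and (\ref{ode}), one finds
\[
(W\mathcal C_1)'=(1+n)W\mathcal C_2,\qquad (W\mathcal C_2)'=-(1+n)W\mathcal C_1 .
\]
The constraints therefore propagate. A solution of (\ref{ode}) that satisfies them initially gives, by quadratures, a solution of all the field equations.

We take the equatorial data
\begin{equation}
a=H=y=s=0,\qquad q=q_e\in[0,2n],\qquad P=n^2-q_e^2/4 .
\label{data}
\end{equation}
They satisfy the constraints and give a reflection-symmetric solution. Let $[0,\theta_*)$ be its maximal interval of existence in the domain $q>-m$. By (\ref{P}), $P>0$ if $q_e<2n$, and $P\equiv0$ if $q_e=2n$. We have to choose $q_e$ so that $\theta_*$ is a regular axis.

\subsection{A monotonicity formula}

Put
\[
X=H+2a,\qquad Z=H+y,\qquad J=R^2s,\qquad S=q^2+\tfrac12s^2+VM\ge0 .
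\]
Equations (\ref{ode}) and $\mathcal C_2=0$ imply
\begin{subequations}
\begin{align}
(Wy)'&=W(2P+S-2n^2),\label{Wy}\\
(WZ)'&=W(1+2n-n^2+S),\label{WZ}\\
(WX)'&=W(1-n^2+q^2+s^2+E\Gamma),\\
J'&=2R^2(q-M).\label{J}
\end{align}
\end{subequations}
Hence $X,Z>0$ for $\theta>0$. Since $X=-(\ln R/N)'$, the ratio $R/N$ decreases.

Also $y>0$ for $\theta>0$. Indeed, at a zero of $y$ the constraints give
\[
P=\left(n^2-\frac{q^2}{4}\right)\left(1+\frac{s^2}{4n^2}\right),
\]
so $q^2\le4n^2$. Then (\ref{Wy}) gives
\[
y'=\frac{q^2}{2}+s^2\left(1-\frac{q^2}{8n^2}\right)+VM>0,
\]
because either $P>0$ or $q^2=4n^2$.

Now let $\kappa=(1+n)/(2n)>1$ and
\[
\Psi=\kappa^2y^2+Hy-n^2 .
\]
Insert (\ref{H}) and (\ref{Wy}) into $\Psi'=(2\kappa^2y+H)y'+yH'$. The terms $(1+n)^2y$ and $-4\kappa^2n^2y$ cancel, and we obtain
\begin{equation}
(W^2\Psi)'=W^2\left\{(2\kappa^2y+H)S+2\left[(2\kappa^2-1)y+H\right]P\right\}\ \ge\ W^2Z\,(S+2P)\ \ge\ 0 .
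\label{key}
\end{equation}
If $s=0$, the constraints give $a=\kappa y$ and $\Psi=-P-q^2/4\le0$. Consequently, once $\Psi$ is positive it stays positive, and $s$ never changes sign again.

\subsection{Solutions that reach a regular axis}

\noindent\textbf{Lemma.} \emph{If $\Psi\le0$ and $q\ge0$ on $[0,\theta_*)$, then $\theta_*\le\pi/2$, $J\to0$ as $\theta\to\theta_*$, and $\theta_*$ is a regular axis.}
\medskip

\emph{First bounds.} We have $yZ\le\Psi+n^2\le n^2$, so (\ref{WZ}) gives
\begin{equation}
Z'\ge Z^2+1+2n-2n^2\ge Z^2+1 .
\label{Ric}
\end{equation}
Hence $\theta_*\le\pi/2$. Next,
\[
(H+y/2)'=H(H+y/2)+1+2n-P+S/2 .
\]
At a zero of $H+y/2$, the inequality $\Psi\le0$ gives $y^2\le2n^2$, and $\mathcal C_2=0$ gives $P\le2n^2+s^2/4$. The derivative is therefore positive there, and $H\ge-y/2$ throughout. Using $\Psi\le0$ again, we get $y\le\sqrt2\,n$ and $H>-1$. In particular
\begin{equation}
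W(\theta_2)\le e^{\pi/2}W(\theta_1)\qquad\text{for }\theta_1\le\theta_2 .
\label{Wmon}
\end{equation}

\emph{Limits at $\theta_*$.} The function $WZ$ is positive and increasing, while $W^2\Psi\le0$. Thus (\ref{key}) implies
\begin{equation}
\int_0^{\theta_*}W(q^2+s^2+P)\,d\theta<\infty .
\label{int}
\end{equation}
Since $V\le v<1$ and $R^2\le W$, the derivatives of $Wa$, $Wy$, $WZ$ and $J$ are integrable. These four functions have finite limits, and so do $WH=-W'$ and $W$.

Suppose that $\lim W>0$. Then $a$, $H$, $y$, $\ln N$ and $\ln R$ are bounded. So are $s=J/R^2$, $\hat\omega$, $q$ and, by $\mathcal C_2=0$, $P$. The solution could then be continued, contrary to maximality.

Therefore $W\to0$. As $y$ is bounded, $\lim WH=\lim WZ>0$. So $W/\tau$ has a positive limit and $\tau H\to1$.

Both $Wa$ and $J$ tend to zero. If $\lim Wa\neq0$, then $\mathcal C_2=0$ gives $s^2/4\ge a^2-n^2\ge\mathrm{const}/\tau^2$ near $\theta_*$. If $\lim J\neq0$, then $|s|\ge|J|/W\ge\mathrm{const}/\tau$. Either alternative contradicts (\ref{int}).

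Integrating (\ref{a}) and (\ref{J}) from $\theta_*$, and recalling that $R/N$ decreases, we now get
\begin{align}
Wa&=\int_\theta^{\theta_*}W\left[n(1+n)-\tfrac12(q^2+s^2)-P-\tfrac12E\Gamma\right]d\theta,\label{Wa}\\
W|s|&\le2\int_\theta^{\theta_*}W(q+M)\,d\theta.\label{Ws}
\end{align}

\emph{Behavior near $\theta_*$.} It follows that $\tau a\to0$, $\tau s\to0$ and $\tau X\to1$. For any $\zeta>0$, Eq.~(\ref{q}) gives $q'\le-(q-\zeta)/(2\tau)$ near $\theta_*$. Hence $q\to0$ and $V\to v$. Unless $P\equiv0$, Eq.~(\ref{P}) gives $\tau P'/P\to-\alpha<0$. In both cases $P\to0$. Then (\ref{Ws}), (\ref{s}), (\ref{Wa}) and (\ref{Wy}) yield
\begin{equation}
s=o(\tau),\qquad s'\to0,\qquad a/\tau\to n(1+n)/2,\qquad y/\tau\to n^2 .
\label{asym}
\end{equation}
By (\ref{a}) and (\ref{Wy}), $a'$ and $y'$ have limits. By (\ref{H}), so does $W''/W=2P-(1+n)^2$.

Therefore $\ln N$, $\hat\mu$ and $\ln(R/\tau)$ are $C^2$ functions of $\tau\ge0$ whose first derivatives vanish at $\tau=0$. From $\hat\omega'=sN/R$ we get $\hat\omega'\to0$ and $\tau\hat\omega''\to0$. Thus $q=O(\tau)$ and $H=1/\tau+O(\tau)$. For $P>0$, Eq.~(\ref{P}) improves to $P'/P=-\alpha/\tau+O(1)$, so that $P\sim\mathrm{const}\cdot\tau^\alpha$.

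\emph{Regularity.} Multiplying $R$ by a constant and dividing $\hat\omega$ by it leaves (\ref{ode}) unchanged. Choose the constant so that $R/\tau=e^{\hat\mu}$ at $\tau=0$. In the coordinates $\xi=(\tau\cos\phi,\tau\sin\phi)$ the metric components are built from the functions
\[
N,\qquad \hat\mu,\qquad R/\tau,\qquad \hat\omega\,\xi_i,\qquad \left(R^2/\tau^2-e^{2\hat\mu}\right)\xi_i\xi_j/\tau^2 .
\]
By the preceding paragraph, all of them are $C^2$ at $\xi=0$. The stress-energy tensor tends to zero there, and the Einstein equations hold on the axis by continuity. This proves the Lemma. In the estimates below we return to the normalization $R(0)=1$.

\subsection{Shooting}

We use the standard connectedness argument. Define two subsets of $[0,2n]$:
\begin{align*}
A_+&=\{q_e:\ s>0\text{ and }\Psi>0\text{ at some }\theta>0\},\\
A_-&=\{q_e:\ s<0\text{ and }(\Psi>0\text{ or }q<0)\text{ at some }\theta>0\}.
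\end{align*}
Both are relatively open, by continuous dependence on the data.

They are also disjoint. If $q<0$ and $s<0$, then $J$ and $\hat\omega$ decrease, so both inequalities persist. Together with (\ref{key}), this shows that $s$ is eventually positive for $q_e\in A_+$ and eventually negative for $q_e\in A_-$.

If $q_e$ belongs to neither set, then $\Psi\le0$ throughout. Also $q\ge0$, since otherwise $\hat\omega$ and $\hat\omega'$ would both be negative somewhere. So the Lemma applies.

For $q_e=0$ we have $s'(0)<0$, $q'(0)=0$ and $q''(0)=ms'(0)<0$. Hence $0\in A_-$.

For $q_e=2n$ we have $M\equiv0$, so $J$ and $\hat\omega$ are positive and increasing for $\theta>0$. This excludes $A_-$, and it also excludes the conclusion $J\to0$ of the Lemma. Hence $2n\in A_+$.

Since $[0,2n]$ is connected, some $q_e\in(0,2n)$ lies in neither set. For this value $P>0$. The Lemma and reflection in the equator give the solution announced in the Theorem.

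Conversely, take any symmetric solution (\ref{ansatz}) with $P>0$ off a regular axis. At the axis $W$, $Wy$ and $J$ tend to zero and $WH$ is bounded. So $W^2\Psi\to0$, and (\ref{key}) gives $\Psi\le0$. Moreover $J\to0$ forbids $q$ and $s$ to be negative together. This gives $q_e>0$ and $q\ge0$, so every such solution satisfies the hypotheses of the Lemma.

\subsection{The limiting equations of state}

For $K=1$ there is no solution. In this case, for an arbitrary exponent $n$, Eq.~(\ref{Vq}) reads $m(1+\sigma V)=0$. As $\sigma\to0$ at a regular axis, $m=q=0$. Then $J'=-2R^2M$ has a fixed sign, and $J$ cannot vanish on both halves of the axis.

For $K=0$ the proof gives the cold disks of \cite{LBP}, for every $n=v^2\in(0,1)$. Take $P=0$ and $E=4b\,\delta(\theta)$, where $b=(n^2-q_e^2/4)^{1/2}$. The jump conditions in (\ref{Einstein}) replace (\ref{data}) by the following data at $\theta=0^+$:
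\[
H=0,\qquad a=b\Gamma_e,\qquad y=b(\Gamma_e-1),\qquad s=-\frac{4bV_e}{1-V_e^2}.
\]
By (\ref{Vq}) they satisfy both constraints, and they have $X,Y,Z\ge0$ with $Y=H+y/2$. Formula (\ref{key}) and the Lemma therefore apply to the vacuum region. At $q_e=0$ we have $s<0$ and $q'<0$, and at $q_e=2n$ the data coincide with (\ref{data}). The shooting argument is unchanged. In these infinitely thin disks both $v$ and $V$ are constant.

\section{Dragging and the Newtonian limit}

\emph{Proof of (a).} Put
\[
\lambda=\frac{4V_e}{1+V_e^2}<2,\qquad F=s+\lambda a,\qquad D(q)=2q+\lambda\left(\frac{q^2}{4}-n\right).
\]
Equations (\ref{a}), (\ref{s}) and $\mathcal C_2=0$ give
\begin{equation}
F'=(2s+\lambda a)H+2as+\lambda\left(\tfrac34s^2-a^2-Hy\right)+D(q)+\left(\lambda-\frac{4V}{1+V^2}\right)\frac{E\Gamma}{2}.
\label{F}
\end{equation}
We claim that $D(q_e)\ge0$. Suppose instead that $F'(0)=D(q_e)<0$. Then $s'(0)<0$, since otherwise $y'(0)>0$ and $\mathcal C_1=0$ would give $a'(0)>-s'(0)/2$, and so $F'(0)>0$.

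Let $(0,\theta_1)$ be the maximal interval on which $s<0$ and $F<0$. By (\ref{asym}), $F>0$ near the axis, so $\theta_1<\theta_*$. On $(0,\theta_1]$ we have $q\le q_e$ and $V\ge V_e$ by (\ref{q}), and $a>0$ by $\mathcal C_1=0$. Thus $s(\theta_1)\neq0$, and so $F(\theta_1)=0$.

We also have $H>0$ on this interval. Indeed,
\[
(X+s)'=(H+s)(X+s)+(1+q)^2-n^2+E\,\frac{1-V}{1+V}
\]
shows that $X+s>0$. At a zero of $H$ in $[0,\theta_1]$ we would have $|s|\le2a$, hence $P\le n^2$ and $H'>0$.

Inserting $s=-\lambda a$ in (\ref{F}) now gives
\[
F'(\theta_1)\le-\lambda H(a+y)-3\lambda a^2(1-\lambda^2/4)+D(q_e)<0 .
\]
This is impossible, because $F$ reaches zero from below. The claim follows.

By (\ref{Vq}), $0<q_e<(v^2-V_e^2)/V_e$, and $n>v^2$. Hence $D(q_e)\ge0$ implies
\begin{equation}
V_e^4+(2+4v^2)V_e^2<v^4+2v^2 .
\label{Vbound}
\end{equation}
Solving for $V_e^2$ gives the first inequality in (a). The resulting bound increases with $v$ and equals $2\sqrt3-3$ at $v=1$.

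\medskip
\emph{Proof of (b).} By (\ref{law}),
\begin{equation}
\sigma=\frac{v^2-V^2}{(1-v^2)V},
\label{sigma}
\end{equation}
so $\sigma>1$ exactly where $V<v^2$. If $V_e\ge v^2$, then (\ref{Vbound}) gives $v^2(1+v^2)(v^4+3v^2-2)<0$. This is false for $v\ge3/4$, so the equator then lies in the ergoregion.

We next bound $\sigma$ from below for all $K$ and $v$. The letter $C$ denotes positive numerical constants. From $H'\le H^2+4$ and $H\to\infty$ we get $\theta_*\ge\pi/4$. From (\ref{Ric}) and $Z\to\infty$ we get $H\le Z\le\cot\tau\le1/\tau$, and hence $W\ge\tau/\theta_*$. Equations (\ref{Wmon}) and (\ref{Wa}) give $a\le C$, so $N\le C$ and
\[
R/N=W/N^2\ge\tau/C .
\]

The weight $\varrho=W(R/N)^2$ also obeys (\ref{Wmon}). We have $J=\varrho\,\hat\omega'$ and $J'\le2m\varrho\,\hat\omega$. For any $\zeta>0$ it follows that
\[
\left(\frac{J}{\hat\omega+\zeta}\right)'\le2\varrho .
\]
Integration from $\theta$ to $\theta_*$, where $J=0$, gives $[\ln(\hat\omega+\zeta)]'\ge-C$. Letting $\zeta\to0$ we obtain $\hat\omega\ge\hat\omega(0)/C$, and therefore
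\begin{equation}
\sigma\ge\sigma_e\,\tau/C .
\label{Harnack}
\end{equation}
For $v\ge3/4$, Eq.~(\ref{sigma}) and (a) give $\sigma_e\ge1/[C(1-v^2)]$. Together with (\ref{Harnack}), this proves (b).

\medskip
\emph{Proof of (c).} The function $J$ vanishes at $0$ and at $\theta_*$. Using (\ref{Harnack}), the bounds $\tau^2/C\le R^2\le W$ and $M\le vE\Gamma$, and (\ref{Wa}) at $\theta=0$, we find
\[
\frac{q_e}{C}\le\int_0^{\theta_*}R^2q\,d\theta=\int_0^{\theta_*}R^2M\,d\theta\le v\int_0^{\theta_*}WE\Gamma\,d\theta\le Cnv .
\]
Thus $q_e/n\to0$, while $n\to0$, $n/n_0\to\beta$ and $0<V\le v\to0$.

Eliminate $y$ and $P$ by the constraints, and use the unknowns $H$, $\tilde a=a/n$, $q/n$ and $s/n$. The system (\ref{ode}) then has a regular limit. In this limit $q/n=s/n=0$, and
\[
H'=H^2+1,\qquad \tilde a'=H\tilde a-1+\beta\Pi,\qquad \Pi=\lim P/n^2=1-\tilde a^2-2H\tilde a .
\]
Hence $H=\tan\theta$. The function $h=\tilde a\cos\theta+\sin\theta$ satisfies
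\[
dh/d\eta=\beta(1-h^2),\qquad \Pi\cos^2\theta=1-h^2,
\]
so $h=\tanh\beta\eta$. Continuous dependence gives locally uniform convergence on $|\theta|<\pi/2$. Finally $\sigma=q/m=o(v)$, and (\ref{law}) gives $\Omega e^\chi/v=(V+\sigma)/v\to1$. This completes the proof of the Theorem.

\section{Summary}

Rotation with a constant linear velocity, established in \cite{KMM} at the 1PN level, is realized by exact self-gravitating solutions for every $0<v<1$ and every $0<K<1$. This proves the existence of the toroids computed in \cite{CS2} over the whole range of parameters, and the closing of their ergoregions as $v\to1$. The quantity that can be held constant is $\Omega\ell$. The proper velocity cannot be constant in a polytropic torus, and at the equator of our solutions dragging keeps it below $0.682$.

Like their Newtonian counterparts, these solutions are singular at the center and are not asymptotically flat. We have not proved that $q_e$ is unique for given $K$ and $v$. Nor do we claim that the bound $0.682$ is sharp; the numerical value for cold disks is $0.438$ \cite{LBP,CS1}.

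\end{document}
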